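\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}_0}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\begin{center}
{\Large\bf False Discovery Rate Bounds for Correlated Gaussian Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
The Benjamini--Hochberg procedure is routinely applied to correlated Gaussian test statistics. Its false discovery rate (FDR) can then exceed the nominal level $\alpha$ by an unbounded factor. The general guarantee of Benjamini and Yekutieli loses a factor $\log m$ for $m$ tests, however weak the correlation is. We show that $m$ can be replaced by $A=\|\Sigma\|_{\rm F}^2/m$, where $\Sigma$ is the correlation matrix. For one-sided and two-sided $z$-tests with arbitrary means, the FDR is at most $\alpha\{\log A+C\log\log(3A)\}$ in every dimension and at every level, with an absolute constant $C$. In particular, a bounded largest eigenvalue suffices for an FDR of order $\alpha$. When the alternatives may have general one-sided or two-sided margins, we show that the worst-case inflation is $\log A+O\{\log\log(3A/\alpha)\}$ at all levels $\alpha\le 1/(A\log A)$. The results need no condition on the signs of the correlations or on the signals, and $\Sigma$ may be singular.
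\end{quotation}

\section{Introduction}

Large-scale testing problems rarely come with independent test statistics. Neighboring genetic markers, adjacent voxels of an image and successive values of a time series all give correlated $z$-scores. The usual practice is to ignore the correlation and to apply the procedure of \citet{BH95}, BH for short, on the grounds that each statistic is appreciably correlated with only a few others. It is important to know what this practice guarantees.

Let $X=(X_1,\dots,X_m)'\sim N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is a correlation matrix, and suppose that the $j$th $p$-value is a function of $X_j$. The main example is a one-sided or two-sided test based on $Z_j=\mu_j+X_j$. We measure the amount of dependence by
\begin{equation}\label{eq:A}
A=A(\Sigma)=\frac{\|\Sigma\|_{\rm F}^2}{m}=\frac1m\sum_{i,j}\rho_{ij}^2 .
\end{equation}
We always have $1\le A\le\lambda_{\max}(\Sigma)\le m$. If the statistics form independent groups of $D$ identical copies, then $A=D$, so $A$ can be read as an average cluster size. Mean squared correlation is a standard summary of dependence in multiple testing, where it describes the variability of the number of false discoveries \citep{Owen05,Efron07}.

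BH controls the false discovery rate (FDR) under positive regression dependence, which covers one-sided tests with nonnegative correlations \citep{BY01}. Under arbitrary dependence, the same paper gives
\begin{equation}\label{eq:BY}
\FDR\le\alpha\sum_{k=1}^m\frac1k\le\alpha(1+\log m),
\end{equation}
and the harmonic factor cannot be improved in general \citep{GR08}. Gaussian dependence was long believed to be harmless for two-sided tests. \citet{Dob26} disproved this. \citet{Lei26} then gave one-sided and two-sided examples with FDR of order $\alpha\sqrt{\log(1/\alpha)}$. Hence no constant multiple of $\alpha$ bounds the FDR over all Gaussian models.

This leaves open whether a constant multiple holds under the weak dependence conditions used in high-dimensional statistics, such as a bounded spectrum. It also leaves open how the worst-case inflation grows with the amount of correlation. The classical results for weak dependence, such as \citet{STS04}, let $m\to\infty$ at a fixed level and assume limiting distributions for the $p$-values, so they do not answer either question. The finite-sample bounds of \citet{GS26} depend on $m$ and on the multiple correlations. \citet{Su18} and \citet{CRW25} obtain dimension-free bounds of order $\alpha\log(1/\alpha)$ when the null $p$-values are positively or negatively dependent. The model closest to ours is that of \citet{LW26}, who allow arbitrary monotone margins under the alternative and give sharp bounds for one true null and for rank-one dependence. Further results on the robustness of BH to Gaussian correlation are given by \citet{Wei26} and \citet{Sun26}. The latter also cites a dimension-free bound under slowly decaying correlations, which we have not been able to consult.

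The goal of this paper is to answer the two questions in terms of $A$. Our contributions are as follows.
\begin{enumerate}
\item For $z$-tests, we prove that $\FDR\le\alpha\{\log A+C\log\log(3A)\}$ for all $m$, all $\alpha$ and all means (Theorem~\ref{th:z}). To our knowledge, this is the first bound on $\FDR/\alpha$ that depends on $A$ alone, or even on $\lambda_{\max}(\Sigma)$ alone.
\item For a class of margins that contains both the $z$-tests and the model of \citet{LW26}, we prove the same bound with $\log\log(3A/\alpha)$ as the second term (Theorem~\ref{th:gen}). In this class the leading term $\log A$ is attained, with its constant (Theorem~\ref{th:low}).
\item We give a method for bounding the FDR when monotonicity fails. When the number of rejections is somewhat smaller than $m/A$, a typical null statistic can be increased along a path on which no discovery is lost. The change in distribution caused by using this path is negligible (Proposition~\ref{pr:few}).
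\end{enumerate}

\section{Notations and Organization of the paper}

Let $\phi$ be the standard normal density and $\bPhi$ its upper tail function. We write $I\{\cdot\}$ for an indicator, $\E(Y;B)$ for $\E(Y I\{B\})$, $|v|$ for the Euclidean norm of a vector and $|S|$ for the size of a set. Put $A_j=\sum_i\rho_{ij}^2$, so that $A=m^{-1}\sum_jA_j$. Define
\[
\omega(y,t)=\frac{I\{y\le t\}}{t}\quad(t>0),\qquad \omega(y,0)=0 .
\]
The letter $C$ denotes a positive absolute constant, not always the same one. We fix a sufficiently small absolute constant $\alpha_0>0$ and put
\begin{equation}\label{eq:rstar}
L=\log(m/\alpha),\qquad r_*=\frac{m}{AL^{32}} .
\end{equation}
Thus $L$ is large whenever $\alpha\le\alpha_0$.

Section~\ref{sec:meth} describes the procedure and the construction behind our bounds. Section~\ref{sec:th} states the results, and Section~\ref{sec:ex} applies them to common correlation structures. Section~\ref{sec:disc} discusses what remains open. Complete proofs are in the supplementary material that follows.

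\section{Methodology}\label{sec:meth}

\subsection{The testing procedure}

Let $p_j=f_j(X_j)$, where $f_j:\mathbb R\to[0,1]$ is a Borel function, and let $\cH$ be the set of true nulls. For $0<\alpha<1$, set
\[
R=\max\bigl\{0\le k\le m:\ |\{j:p_j\le\alpha k/m\}|\ge k\bigr\},\qquad T=\alpha R/m .
\]
BH rejects the hypotheses with $p_j\le T$, and there are exactly $R$ of them. The false discovery proportion is
\begin{equation}\label{eq:fdp}
\FDP=\frac{|\{j\in\cH:p_j\le T\}|}{\max(R,1)}=\frac\alpha m\sum_{j\in\cH}\omega(p_j,T),
\end{equation}
and $\FDR=\E(\FDP)$.

The argument that gives \eqref{eq:BY} shows that the outcomes with $R>r$ contribute at most $\alpha\{1+\log(m/r)\}$ to the FDR. At $r=m/A$ this is $\alpha(1+\log A)$. Our main task is therefore to show that outcomes with substantially fewer than $m/A$ rejections contribute only $O(\alpha)$ in total.

\subsection{Construction of a monotone path}

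Write $X_j=\ip{v_j}{g}$, where $g$ is a standard Gaussian vector and the $v_j$ are unit vectors. Fix a null statistic, with vector $u$, and put $\xi=\ip ug$. The point
\[
g(x)=g+(x-\xi)u
\]
has the conditional law of $g$ given that this statistic equals $x$. If $R$ were nondecreasing along $g(x)$, the upper tail of the statistic would contribute at most $\alpha/m$ to the FDR. This is the positive dependence argument of \citet{BY01}. The same line is used in the conditional calibration method of \citet{FL22}.

Monotonicity fails because a statistic that is significant at $g$ can lose its significance as $x$ grows. To prevent this, let $P$ be the orthogonal projection onto the span of the vectors of the significant statistics, and use the path
\begin{equation}\label{eq:path}
\tilde g(x)=g+(x-\xi)y,\qquad y=\frac{u-Pu}{1-|Pu|^2}.
\end{equation}
The chosen statistic still equals $x$, and the significant statistics do not move. Every other statistic starts inside its acceptance interval and moves linearly, so it can leave that interval but cannot return. Thus no discovery is lost for $x\ge\xi$.

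The two paths are close when $|Pu|$ is small. If $P$ has rank $s$, then
\[
\frac1m\sum_{j}|Pv_j|^2\le\sqrt{sA/m}.
\]
So they are close for most $u$ as long as $s$ is well below $m/A$. This is how $A$ enters the bound.

The projection $P$ depends on $g$, so $\tilde g(x)$ is not a fixed translate of $g(x)$. We deal with this by writing $g=g_1+g_2$, where $g_2$ is a small independent Gaussian part. We select the nearly significant statistics from $g_1$ alone, and $g_2$ absorbs the translation. Splitting Gaussian data in this way is a familiar device in selective inference \citep{RY23}. An anti-concentration inequality shows that the nearly significant statistics are not much more numerous than the significant ones.

\begin{remark}
One might instead hold all the other statistics fixed. That requires the conditional variance of $X_j$ given the others to be bounded below, which does not follow from a bound on $A$ or on $\lambda_{\max}(\Sigma)$. The path \eqref{eq:path} holds only a small set of statistics fixed, and it is available for singular $\Sigma$.
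\end{remark}

\section{Theoretical Results}\label{sec:th}

The following two conditions are assumed throughout this section.

\medskip
\noindent{\bf (C1).} For every $j$ and every $0<t<1$, the acceptance region $\{x:f_j(x)>t\}$ is an interval, possibly empty or unbounded.

\medskip
\noindent{\bf (C2).} For every $j\in\cH$ and every $t>0$, we have $\pr(p_j\le t)\le t$.

\medskip
Condition (C2) says that the null $p$-values are valid. Condition (C1) holds for every monotone $f_j$. It also holds for a two-sided test based on any monotone transformation of $X_j$. Some of our results concern the following special case, which implies both conditions.

\medskip
\noindent{\bf (C3).} Let $Z_j=\mu_j+X_j$. For each $j$, either $p_j=\bPhi(Z_j)$ and the null hypothesis is $\mu_j\le0$, or $p_j=2\bPhi(|Z_j|)$ and the null hypothesis is $\mu_j=0$.

\medskip
Left-sided tests reduce to (C3) by a change of sign, which does not affect $A$.

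\subsection{Contributions from few and from many rejections}

The first proposition is the main step. Its proof uses the path \eqref{eq:path}.

\begin{proposition}\label{pr:few}
If $\alpha\le\alpha_0$, then $\E(\FDP;R\le r_*)\le C\alpha$.
\end{proposition}

The next two propositions treat the remaining outcomes. When $m$ is very large, the number of false discoveries is concentrated.

\begin{proposition}\label{pr:many}
If $\alpha\le\alpha_0$ and $m\ge(A/\alpha)^{10}$, then $\E(\FDP;R>r_*)\le C\alpha$.
\end{proposition}

When $\alpha$ is very small, the critical values of a $z$-test lie close together, and $R$ varies little over their range.

\begin{proposition}\label{pr:z}
Suppose that (C3) holds, $\alpha\le\alpha_0$ and $d\ge1$. Then
\[
\E(\FDP;R>me^{-d})\le\alpha\Bigl\{\log A+C+\frac{Cd^{5/2}}{\sqrt{\log(1/\alpha)}}\Bigr\}.
\]
\end{proposition}

\subsection{Guarantees on the FDR}

\begin{theorem}\label{th:gen}
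Under (C1) and (C2), for every $m$, every correlation matrix $\Sigma$ and every $0<\alpha<1$,
\[
\FDR\le\alpha\{\log A+C\log\log(3A/\alpha)\}.
\]
If in addition $m\ge(A/\alpha)^{10}$, then $\FDR\le C\alpha$.
\end{theorem}

The first bound does not involve $m$. For $z$-tests, the inflation factor can also be made free of $\alpha$.

\begin{theorem}\label{th:z}
Under (C3), for every $m$, every correlation matrix $\Sigma$, every mean vector and every $0<\alpha<1$,
\[
\FDR\le\alpha\{\log A+C\log\log(3A)\}.
\]
\end{theorem}

The examples of \citet{Lei26} show that any such bound must tend to infinity with $A$. Conversely, Theorem~\ref{th:z} shows that $A$ must diverge in every sequence of $z$-test examples whose inflation diverges. The bound is increasing in $A$, so it can be used with any upper bound on $A$ and no other knowledge of $\Sigma$.

\subsection{Sharpness of the bound}

\begin{theorem}\label{th:low}
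Let $A\ge3$ be an integer and let $0<\alpha\le1/(A\log A)$. There is a model with $A(\Sigma)=A$, in which $f_j=\bPhi$ for $j\in\cH$ and all the other $f_j$ are nonincreasing, such that
\[
\FDR\ge\alpha(\log A-\log\log A-2).
\]
\end{theorem}

Let $W(A,\alpha)$ be the supremum of $\FDR/\alpha$ over all dimensions and all models that satisfy (C1), (C2) and $A(\Sigma)\le A$. Theorems~\ref{th:gen} and~\ref{th:low} give the following result at once.

\begin{corollary}\label{cor}
Uniformly over integers $A\ge3$ and levels $0<\alpha\le1/(A\log A)$,
\[
W(A,\alpha)=\log A+O\{\log\log(3A/\alpha)\}.
\]
\end{corollary}

In this range of levels, $W(A,\alpha)/\log A\to1$ as $A\to\infty$, provided that $\log\log(1/\alpha)=o(\log A)$. Thus $\log A$ plays the role under Gaussian dependence that $\log m$ plays under arbitrary dependence.

\section{Examples}\label{sec:ex}

We list several structures for which $A$ is easily bounded. Theorem~\ref{th:z} then bounds $\FDR/\alpha$ for $z$-tests, uniformly in the dimension, the level and the means.
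\begin{enumerate}
\item {\it Bounded spectrum.} We have $A=\mathrm{tr}(\Sigma^2)/m\le\lambda_{\max}(\Sigma)$. The smallest eigenvalue plays no role.
\item {\it Stationary sequences and fields.} If $\rho_{ij}=\rho(i-j)$, then $A\le\sum_h\rho(h)^2$. This includes long-memory sequences with $\rho(h)\asymp|h|^{-\gamma}$ and $1/2<\gamma<1$. For these, both the largest eigenvalue and the absolute row sums diverge.
\item {\it Local dependence.} If each row of $\Sigma$ has at most $D$ nonzero entries, then $A\le D$. The inflation is at most $\log D+C\log\log(3D)$, even if some correlations equal $\pm1$.
\item {\it Matrix-valued statistics.} For a separable correlation matrix, $A(\Sigma_1\otimes\Sigma_2)=A(\Sigma_1)A(\Sigma_2)$. Row and column dependence therefore contribute additively to the leading term.
\end{enumerate}

\section{Discussions and future work}\label{sec:disc}

We have shown that $\|\Sigma\|_{\rm F}^2/m$ replaces the number of tests in the Benjamini--Yekutieli bound when the dependence is Gaussian. Three points are not settled here.

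First, the example in Theorem~\ref{th:low} uses step functions as alternative margins. We do not know whether mean-shift alternatives can also produce an inflation of order $\log A$. Second, we do not know whether the term in $\log\log(1/\alpha)$ can be removed from Theorem~\ref{th:gen}, as it can for $z$-tests. Third, we have not optimized the constants, and those given by the proof are too large for use as a practical correction.

It would also be of interest to treat chi-square and Wald tests. The monotonicity of the path \eqref{eq:path} uses only the convexity of the acceptance regions, but the other steps of our proof rely on the statistics being scalar.

\bigskip
\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Technical Lemmas}

We use two published inequalities.

\medskip
\noindent{\bf Nazarov's inequality} \citep{Naz03,CCK17}. Let $(Y_1,\dots,Y_n)$ be jointly Gaussian with all variances at least $\sigma^2>0$. For all real $y_1,\dots,y_n$ and all $\delta>0$,
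\[
\pr(Y_b\le y_b+\delta\text{ for all }b)-\pr(Y_b\le y_b\text{ for all }b)\le\frac{\delta}{\sigma}\bigl(\sqrt{2\log n}+2\bigr).
\]

\noindent{\bf Gebelein's inequality} \citep{Geb41}. If $(Y_1,Y_2)$ is bivariate normal with correlation $\rho$, then for square integrable $h_1(Y_1)$ and $h_2(Y_2)$,
\[
|\mathrm{Cov}\{h_1(Y_1),h_2(Y_2)\}|\le|\rho|\sqrt{\mathrm{Var}\,h_1(Y_1)\,\mathrm{Var}\,h_2(Y_2)}.
\]

The first lemma contains the two standard estimates behind the results of \citet{BY01}; see also \citet{BR08}.

\begin{lemma}\label{le:basic}
(i) Let $U$ take values in $[0,\infty]$, with $\pr(U\le t)\le ct$ for all $t>0$. For $0<t_1\le t_2$,
\[
\E\sup_{t_1\le t\le t_2}\omega(U,t)\le c\{1+\log(t_2/t_1)\}.
\]
(ii) If $\tau:[\xi,\infty)\to[0,\infty)$ is nondecreasing, then $\int_\xi^\infty\omega(\bPhi(x),\tau(x))\phi(x)\,dx\le1$.
\end{lemma}

\begin{proof}
The supremum in (i) equals $t_2^{-1}I\{U\le t_2\}+\int_{t_1}^{t_2}I\{U\le t\}t^{-2}\,dt$. Taking expectations proves (i).

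For (ii), we may assume that $\{x\ge\xi:\bPhi(x)\le\tau(x)\}$ is nonempty. Let $x^*$ be its infimum. The integrand vanishes for $x<x^*$. For $x>x^*$, the monotonicity of $\tau$ and the continuity of $\bPhi$ give $\tau(x)\ge\bPhi(x^*)$. So the integral is at most $\int_{x^*}^\infty\phi(x)\,dx/\bPhi(x^*)=1$.
\end{proof}

The second lemma says that a count of Gaussian exceedances is stable, on a logarithmic scale, under a small change of the thresholds. Anti-concentration of a single Gaussian order statistic is studied by \citet{Koz21}. We only need to compare counts up to a constant factor, which can be done by random subsampling.

\begin{lemma}\label{le:anti}
Let $Y_b$, $b\in B$, be jointly Gaussian with variances at least $1/2$, where $|B|\le n$. Let $\theta_b\in[-\infty,\infty]$ and $N(z)=|\{b:Y_b\ge\theta_b+z\}|$. For $\Delta>0$ and $0<s\le n$,
\[
\E\log\frac{N(-\Delta)+s}{N(\Delta)+s}\le C\Delta\log^{3/2}(en/s).
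\]
\end{lemma}

\begin{proof}
By Frullani's formula, the left side equals
\begin{equation}\label{eq:frul}
\int_0^\infty e^{-\lambda s}\,\E\bigl\{e^{-\lambda N(\Delta)}-e^{-\lambda N(-\Delta)}\bigr\}\frac{d\lambda}{\lambda}.
\end{equation}
Form a random set $B_\lambda$ by keeping each element of $B$ with probability $1-e^{-\lambda}$, independently of everything else. Then
\[
\E e^{-\lambda N(z)}=\pr(Y_b<\theta_b+z\text{ for all }b\in B_\lambda).
\]
Condition on $B_\lambda$. By Nazarov's inequality, the probabilities at $z=\Delta$ and $z=-\Delta$ differ by at most $C\Delta\sqrt{\log(1+|B_\lambda|)}$. Here indices with $\theta_b=\infty$ are dropped, and the difference is zero if no index remains or if some $\theta_b=-\infty$.

Since $\E|B_\lambda|\le\lambda n$, the expectation in \eqref{eq:frul} is at most $C\Delta\min\{\lambda n,\sqrt{\log(1+\lambda n)}\}$. The ranges $(0,1/n]$, $(1/n,1/s]$ and $(1/s,\infty)$ then contribute at most $C\Delta$, $C\Delta\log^{3/2}(en/s)$ and $C\Delta\log^{1/2}(en/s)$, respectively.
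\end{proof}

To treat both tails together, let $\cJ=\{1,\dots,m\}\times\{+,-\}$, and put $v_a=\pm v_j$ for $a=(j,\pm)$.

\begin{lemma}\label{le:proj}
If $P$ is an orthogonal projection of rank at most $s$, then
\[
\frac1{2m}\sum_{a\in\cJ}|Pv_a|^2\le\sqrt{sA/m}.
\]
\end{lemma}

\begin{proof}
The matrix $F=\sum_{j=1}^mv_jv_j'$ satisfies $\|F\|_{\rm F}^2=\|\Sigma\|_{\rm F}^2=mA$. The left side equals $\mathrm{tr}(PF)/m$, which is at most $\|P\|_{\rm F}\|F\|_{\rm F}/m$.
\end{proof}

\section{Proof of Propositions \ref{pr:few}--\ref{pr:z} on the contributions to the FDR}

\noindent{\bf Proof of Proposition \ref{pr:few}.}
There is nothing to prove if $r_*<1$. Let $r=\lfloor r_*\rfloor\ge1$, so that
\begin{equation}\label{eq:small}
A/m\le rA/m\le L^{-32}.
\end{equation}

{\it Step 1: reduction to half-spaces.}
For $1\le k\le m$, let $J_{jk}=\{x:f_j(x)>\alpha k/m\}$. Define $\theta_{(j,+)}(k)=\sup J_{jk}$ and $\theta_{(j,-)}(k)=-\inf J_{jk}$, both being $-\infty$ if $J_{jk}$ is empty. These thresholds are nonincreasing in $k$. For any vector $z$, let $N_0(z)=0$ and
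\[
N_k(z)=|\{j:\ip{v_a}{z}\ge\theta_a(k)\text{ for }a=(j,+)\text{ or }a=(j,-)\}|.
\]
Let $R(z)$ be the largest $k\le m$ with $N_k(z)\ge k$, and let $R_r(z)$ be the largest such $k\le r$. By (C1), $R=R(g)$ almost surely.

Write $\theta_b=\theta_b(r)$, and call $b\in\cJ$ {\it active} at $z$ if $\ip{v_b}{z}\ge\theta_b$. If $k=N_r(z)>r$, then $N_k(z)\ge k$ and $R(z)>r$. Hence
\begin{equation}\label{eq:active}
R(z)\le r\ \Longrightarrow\ R(z)=R_r(z)\text{ and at most $2r$ indices are active at }z.
\end{equation}

For $j\in\cH$ and $a=(j,\pm)$, condition (C2) gives $\bPhi(\theta_a(k))\le\alpha k/m$. So almost surely a rejected null has $\bPhi(\ip{v_a}{g})\le T$ for one of its two signs. By \eqref{eq:fdp},
\[
\E(\FDP;R\le r)\le\frac\alpha m\sum_{a\in\cJ}\kappa_a,\qquad
\kappa_a=\E\bigl\{\omega(\bPhi(\ip{v_a}g),T);\,R\le r\bigr\}.
\]
It suffices to show that the average of the $\kappa_a$ is bounded.

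Fix $a$, and put $u=v_a$, $\xi=\ip ug$ and $g(x)=g+(x-\xi)u$. Define $x_0\le x_1$ by $\bPhi(x_0)=\alpha$ and $\bPhi(x_1)=\alpha/m$. Then $x_1\le\sqrt{2L}$. Let $Q(x,z)=\omega(\bPhi(x),\alpha R_r(z)/m)$. We shall repeatedly use
\begin{equation}\label{eq:env}
0\le Q(x,z)\le\frac1{\bPhi(x)},\qquad\int_{x_0}^{x_1}\frac{\phi(x)}{\bPhi(x)}\,dx=\log m\le L.
\end{equation}
Values of $\ip ug$ below $x_0$ contribute nothing to $\kappa_a$. Values above $x_1$ contribute at most $1$, because $\omega(\cdot,T)\le m/\alpha$. For the remaining values $x$, we use the fact that $g(x)$ has the conditional law of $g$ given $\ip ug=x$. The event $\{\xi>x\}$ has probability $\bPhi(x)$, so by \eqref{eq:env} removing it costs at most $1$. Therefore
\begin{equation}\label{eq:k1}
\kappa_a\le2+\int_{x_0}^{x_1}\E\bigl\{Q(x,g(x));\ x\ge\xi,\ R(g(x))\le r\bigr\}\phi(x)\,dx .
\end{equation}

{\it Step 2: splitting the Gaussian vector.}
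Set
\[
\eta=L^{-3},\qquad\varepsilon=L^{-4},\qquad s=rL^5 .
\]
Write $g=g_1+g_2$, where $g_1$ and $g_2$ are independent centered Gaussian vectors whose covariance matrices are $1-\varepsilon^2$ and $\varepsilon^2$ times the identity. Define
\[
S_+=\{b\in\cJ:\ip{v_b}{g_1}\ge\theta_b-\eta\},\qquad
S_-=\{b\in\cJ:\ip{v_b}{g_1}\ge\theta_b+2\eta\}.
\]
These sets do not depend on $a$ or $x$. The event $E=\{\max_b|\ip{v_b}{g_2}|\le\eta\}$ satisfies
\[
\pr(E^c)\le2me^{-L^2/2}\le C/L .
\]
On $E$, no index outside $S_+$ is active at $g$, and $\ip{v_b}g\ge\theta_b+\eta$ for every $b\in S_-$.

We distinguish three cases according to $g_1$.
\begin{itemize}
\item[(I)] $|S_+|\le3s$. Let $P$ be the projection onto the span of $\{v_b:b\in S_+\}$. By Lemma~\ref{le:proj} and \eqref{eq:small}, the average of $|Pv_a|^2$ over $a\in\cJ$ is at most $\sqrt3L^{-27/2}$. Call $a$ {\it exceptional} if $|Pv_a|^2>L^{-12}$. The proportion of exceptional indices is at most $\sqrt3L^{-3/2}$.
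\item[(II)] $|S_+|>3s$ and $|S_-|\ge s$. Let $w=|S_-|^{-1}\sum_{b\in S_-}v_b$, so that $|w|\le1$. By Lemma~\ref{le:proj} with rank one, the average of $\ip{v_a}w^2$ is at most $L^{-16}$. Call $a$ exceptional if $|\ip{v_a}w|\ge L^{-4}$. The proportion of exceptional indices is at most $L^{-8}$.
\item[(III)] $|S_+|>3s$ and $|S_-|<s$. Call every $a$ exceptional. Apply Lemma~\ref{le:anti} to $Y_b=\ip{v_b}{g_1}$, with $n=2m$ and $\Delta=2\eta$. In this case the ratio in that lemma exceeds $2$. By Markov's inequality, case (III) has probability at most $C\eta L^{3/2}\le C/L$.
\end{itemize}
Let $D_a$ be the event that $a$ is exceptional, or $E$ fails, or $|\xi|>\sqrt{2L}$. We have shown that
\begin{equation}\label{eq:bad}
\frac1{2m}\sum_{a\in\cJ}\pr(D_a)\le\frac CL .
\end{equation}

{\it Step 3: excluding case (II).}
Suppose that $D_a$ does not occur, that $\xi\le x\le x_1$, and that $R(g(x))\le r$. Then $0\le x-\xi\le3\sqrt L$. Assume that case (II) holds. If $b\in S_-$ is not active at $g(x)$, then $(x-\xi)\ip u{v_b}<-\eta$, and so $\ip u{v_b}<-L^{-7/2}/3$. By \eqref{eq:active}, this holds for all but a proportion $2r/s=2L^{-5}$ of $S_-$. Since $L$ is large,
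\[
\ip uw\le2L^{-5}-(1-2L^{-5})L^{-7/2}/3\le-L^{-4}.
\]
Then $a$ is exceptional, a contradiction. So the event
\[
B_a=\{\text{case (I) holds},\ |Pu|^2\le L^{-12},\ |\xi|\le\sqrt{2L}\}
\]
must occur. By \eqref{eq:env} and \eqref{eq:k1},
\begin{equation}\label{eq:k2}
\kappa_a\le2+L\,\pr(D_a)+\int_{x_0}^{x_1}\E\bigl\{Q(x,g(x));\ B_a,\ x\ge\xi\bigr\}\phi(x)\,dx .
\end{equation}

{\it Step 4: changing the path.}
On $B_a$, define $y$ and $\tilde g(x)$ by \eqref{eq:path}, and let $h=y-u$. Then
\[
\ip hu=0,\qquad|h|^2=\frac{|Pu|^2}{1-|Pu|^2}\le2L^{-12},\qquad\tilde g(x)=g(x)+(x-\xi)h .
\]
Let $\Pi$ be the projection onto $u^\perp$, so that $g(x)=xu+\Pi g_1+\Pi g_2$. Condition on $(g_1,\xi)$. This determines $B_a$, $h$ and the event $\{x\ge\xi\}$, and it leaves $\Pi g_2\sim N(0,\varepsilon^2\Pi)$.

The conditional laws of $g(x)$ and $\tilde g(x)$ are thus Gaussian with covariance $\varepsilon^2\Pi$, and their means differ by a vector in $u^\perp$. On $B_a$, for $\xi\le x\le x_1$, their total variation distance is at most
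\[
(x-\xi)|h|/\varepsilon\le5L^{-3/2}.
\]
By \eqref{eq:env}, replacing $g(x)$ by $\tilde g(x)$ changes the integral in \eqref{eq:k2} by at most $5L^{-1/2}$.

{\it Step 5: monotonicity.}
Work on $B_a\cap E$, and fix $1\le k\le r$. For $b\in S_+$, we have $\ip{v_b}y=0$, so $\ip{v_b}{\tilde g(x)}$ does not depend on $x$. For $b\notin S_+$, it is an affine function of $x$ whose value at $x=\xi$ is less than $\theta_b\le\theta_b(k)$. In both cases, $I\{\ip{v_b}{\tilde g(x)}\ge\theta_b(k)\}$ is nondecreasing on $[\xi,\infty)$. Hence so are $N_k(\tilde g(x))$ and $R_r(\tilde g(x))$. Lemma~\ref{le:basic}(ii) gives
\[
\int_\xi^\infty Q(x,\tilde g(x))\phi(x)\,dx\le1\quad\text{on }B_a\cap E .
\]
On $E^c$ we use \eqref{eq:env}. Altogether,
\[
\kappa_a\le3+5L^{-1/2}+L\,\pr(D_a)+L\,\pr(E^c).
\]
Averaging over $a$ and using \eqref{eq:bad} completes the proof. \qed

\bigskip
\noindent{\bf Proof of Proposition \ref{pr:many}.}
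For $0\le i\le\lceil\log_2m\rceil$, let $V_i=|\{j\in\cH:p_j\le\alpha2^i/m\}|$. By (C2), $\E V_i\le\alpha2^i$. By Gebelein's inequality and the Cauchy--Schwarz inequality,
\[
\mathrm{Var}(V_i)\le\sum_{j,k}|\rho_{jk}|\le m^{3/2}A^{1/2}.
\]
If $R>r_*$ and $2^{i-1}<R\le2^i$, then $\FDP\le V_i/R\le2\alpha+|V_i-\E V_i|/r_*$. There are at most $CL$ values of $i$, so
\[
\E(\FDP;R>r_*)\le2\alpha+CL^{33}A^{5/4}m^{-1/4}.
\]
The assumption on $m$ gives $A^{5/4}\le\alpha m^{1/8}$ and $L\le1.1\log m$. The last term is therefore at most $C\alpha(\log m)^{33}m^{-1/8}\le C\alpha$. \qed

\bigskip
\noindent{\bf Proof of Proposition \ref{pr:z}.}
Let $t_0=\alpha e^{-d}$ and $s=\max(1,me^{-d})$. On the event $\{R>me^{-d}\}$, we have $R\ge s$ and $t_0<T\le\alpha$.

Let $c_i(t)$ be the critical value of test $i$ at level $t$. It is $\bPhi^{-1}(t)$ for a one-sided test and $\bPhi^{-1}(t/2)$ for a two-sided test. Since $\phi(x)/\bPhi(x)\ge x$,
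\begin{equation}\label{eq:crit}
0\le c_i(t_0)-c_i(\alpha)\le\Delta:=\frac d{\bPhi^{-1}(\alpha)}\le\frac{Cd}{\sqrt{\log(1/\alpha)}} .
\end{equation}

Fix $j\in\cH$. The event $\{p_j\le t_0\}$ contributes at most $1$ to $\E\{\omega(p_j,T);R>me^{-d}\}$. If $t_0<p_j\le\alpha$, then $X_j$ lies in one of $q$ intervals of length at most $\Delta$, where $q=1$ for a one-sided test and $q=2$ for a two-sided test. Each such interval $J$ satisfies $\pr(p_j\le t,\,X_j\in J)\le t/q$ for all $t>0$.

Fix $J$ and a point $x_J\in J$. Let $G=\{i:\rho_{ij}^2\le1/2\}$, whose complement has at most $2A_j$ elements. For $i\in G$, put
\[
Z_i^0=Z_i-\rho_{ij}(X_j-x_J).
\]
The vector $Z^0$ is independent of $X_j$, and its variances are at least $1/2$. Define
\[
N(z)=|\{i\in G:Z_i^0\ge c_i(\alpha)+z\}|+|\{i\in G:\text{test $i$ is two-sided},\ -Z_i^0\ge c_i(\alpha)+z\}| .
\]
Suppose that $X_j\in J$ and $R>me^{-d}$. Then $|Z_i-Z_i^0|\le\Delta$ for $i\in G$, and $c_i(\alpha)\le c_i(T)\le c_i(\alpha)+\Delta$. No index is counted twice in $N(2\Delta)$, because $c_i(\alpha)>0$. Since $R=|\{i:p_i\le T\}|$, we obtain $N(2\Delta)\le R\le N(-2\Delta)+2A_j$. Together with $R\ge s\ge1$, this gives
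\[
\tfrac12\{N(2\Delta)+s\}\le R\le2A_j\{N(-2\Delta)+s\}.
\]

Both bounds are functions of $Z^0$. Condition on $Z^0$ and apply Lemma~\ref{le:basic}(i) with $c=1/q$, taking $U=p_j$ on $\{X_j\in J\}$ and $U=\infty$ otherwise. We get
\[
\E\{\omega(p_j,T);\,R>me^{-d},\,X_j\in J\}\le\frac1q\Bigl\{1+\log(4A_j)+\E\log\frac{N(-2\Delta)+s}{N(2\Delta)+s}\Bigr\}.
\]
By Lemma~\ref{le:anti} with $n=2m$, the last expectation is at most $C\Delta d^{3/2}$. Summing over the $q$ intervals yields
\[
\E\{\omega(p_j,T);R>me^{-d}\}\le\log A_j+C+C\Delta d^{3/2}.
\]
Finally, $A_j\ge1$ for all $j$, so Jensen's inequality gives $m^{-1}\sum_{j\in\cH}\log A_j\le\log A$. The result follows from \eqref{eq:fdp} and \eqref{eq:crit}. \qed

\section{Proof of Theorems \ref{th:gen}--\ref{th:low} on the FDR bounds and their sharpness}

In Theorems~\ref{th:gen} and~\ref{th:z} we may assume that $\alpha\le\alpha_0$. Otherwise $\FDR\le1\le\alpha/\alpha_0$, and the bounds hold for large $C$ because $\log\log3>0$. For the same reason, a term $C\alpha$ can be absorbed into either iterated logarithm.

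\bigskip
\noindent{\bf Proof of Theorem \ref{th:gen}.}
If $m\ge(A/\alpha)^{10}$, then $\FDR\le C\alpha$ by Propositions~\ref{pr:few} and~\ref{pr:many}. Otherwise $L\le11\log(A/\alpha)$. By \eqref{eq:fdp} and Lemma~\ref{le:basic}(i),
\[
\E(\FDP;R>r_*)\le\alpha\{1+\log(m/r_*)\}=\alpha(1+\log A+32\log L).
\]
Adding the bound of Proposition~\ref{pr:few} proves the theorem. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{th:z}.}
Put $\ell=\log(1/\alpha)$ and $b=\log(3A)>1$. If $\ell\le b^5$, then
\[
\log\log(3A/\alpha)=\log(b+\ell)\le C\log b,
\]
and Theorem~\ref{th:gen} gives the result. That theorem also covers the case $m\ge(A/\alpha)^{10}$.

In the remaining case, $b<\ell^{1/5}$ and $L\le11(b+\ell)\le22\ell$. Take $d=\log(AL^{32})$, so that $me^{-d}=r_*$ and $d\le C\ell^{1/5}$. Then $d^{5/2}/\sqrt\ell\le C$. Propositions~\ref{pr:few} and~\ref{pr:z} now give $\FDR\le\alpha(\log A+C)$. \qed

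\bigskip
\noindent{\bf Proof of Theorem \ref{th:low}.}
We use step alternatives, as \citet[Theorem~5.2]{LW26} do for a single true null. Here they are spread over independent blocks, so that the proportion of true nulls tends to one as $A$ grows.

Let $H=\lceil A/\log A\rceil$, $n=A-H+1$ and $m=nA$. Put $t_h=\alpha nh/m$ for $0\le h\le H$, and note that $t_H\le\alpha$. Let $Y_1,\dots,Y_n$ be independent standard normal variables and $U_b=\bPhi(Y_b)$. Block $b$ consists of the following $A$ tests.
\begin{itemize}
\item There are $n$ true nulls with latent variable $Y_b$ and $p$-value $U_b$.
\item For each $h=2,\dots,H$, there is one false null with latent variable $-Y_b$. Its $p$-value is $t_h$ if $U_b>t_{h-1}$, and is $1$ otherwise.
\end{itemize}
Every $p$-value is a nonincreasing function of its latent variable. The correlations are $\pm1$ within blocks and $0$ between blocks, so $A(\Sigma)=A$.

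For $1\le b\le n$ and $1\le h\le H$, let $E_{bh}$ be the event that $t_{h-1}<U_b\le t_h$ and $U_{b'}>\alpha$ for all $b'\ne b$. These events are disjoint, and each has probability $(\alpha/A)(1-\alpha)^{n-1}$.

Work on $E_{bh}$. Let $t_h\le t\le\alpha$, and let $k\le H$ be the largest index with $t_k\le t$. The $p$-values not exceeding $t$ are those of the $n$ nulls of block $b$, of $h-1$ false nulls of block $b$, and of $k-1$ false nulls of each other block. Their number is
\[
n+(h-1)+(n-1)(k-1)=nk-(k-h).
\]
This equals $mt/\alpha$ at $t=t_h$, and it is strictly less than $mt/\alpha$ for $t>t_h$. Therefore $R=nh$ and $\FDP=1/h$. Summing over $b$ and $h$,
\[
\FDR\ge\alpha\,\frac nA\,(1-\alpha)^{n-1}\sum_{h=1}^H\frac1h .
\]
Both $n/A$ and $(1-\alpha)^{n-1}$ are at least $1-1/\log A$. The sum is at least $\log H\ge\log A-\log\log A$. Hence
\[
\frac{\FDR}\alpha\ge\Bigl(1-\frac2{\log A}\Bigr)(\log A-\log\log A)\ge\log A-\log\log A-2 .
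\]
This proves the theorem. \qed

\end{document}
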